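# Finite Abelian Algebras Divide Finite Modules

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every finite abelian algebra is a homomorphic image of a finite quasi-affine algebra. No Mal'cev condition is assumed and the signature is arbitrary. For algebras whose basic operations have bounded arity we characterize by identities the finite algebras which have such a cover, and in finite signature we show that its existence is decidable. We also exhibit a six-element abelian algebra which is inherently nonfinitely based.

## 1 Introduction

An algebra is abelian if it satisfies the term condition. The basic examples are the quasi-affine algebras, whose operations are restrictions of polynomial operations of a module. It is an old problem of commutator theory to determine how far an abelian algebra can be from these examples.

Under additional hypotheses there is often no difference. Herrmann [3] proved that abelian algebras in congruence modular varieties are affine. Kearnes and Szendrei [7] proved that they are quasi-affine in every variety with a nontrivial idempotent Mal'cev condition. The same conclusion is known for finite simple algebras [4, Chapter 13], for algebras with suitable cancellative polynomials [6], [11], and for quandles [5]. Some hypothesis is needed, however. Quackenbush [10] constructed abelian algebras which are not quasi-affine, and there is an example with only five elements (see [2, Example B.3.2]).

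A question which goes back to Hobby and McKenzie [4] asks instead whether every abelian algebra is a *homomorphic image* of a quasi-affine algebra. If infinite covers are allowed, the answer is affirmative for an uninformative reason: absolutely free algebras are quasi-affine, so every algebra has such a cover. A finite cover is a strong restriction. For example, the two-element semilattice has none. The problem we consider is therefore the finite form of the question. Is every finite abelian algebra a homomorphic image of a finite quasi-affine algebra? We know of no earlier answer outside special classes such as those above.

We show that the answer is yes, and that the size of the cover can be bounded in terms of the size of the algebra alone (Corollary 4.4). For algebras of bounded arity we determine exactly when a finite cover exists (Corollary 4.5). In the last section we show that finite abelian algebras can nevertheless fail to be finitely based in the strongest way.

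Our starting point is the idea behind the linear commutator of [10] and [7], which is to replace the term condition by the vanishing of the alternating sums $a-b-c+d$ of matrices. In [7] a Mal'cev condition ensures that no information is lost when these sums are factored out. Without it information can be lost. We prove that in a finite abelian algebra nothing is lost at an input of a term which can be repeated. The remaining inputs are bounded in number, and we store them in extra coordinates of a module. The proofs of the covering theorem and of the example are self-contained.

## 2 The Linear Quotient

In this section we fix terminology and describe the module from which the cover will be built. Through Theorem 4.3, $\mathbf A$ is a finite algebra with $m\ge 2$ elements and $o$ is a fixed element of $A$. A tuple all of whose entries are $o$ is written $\mathbf o$. If $F$ is an operation on $A$, then $F_i$ is the unary operation $F(o,\dots,o,x,o,\dots,o)$ with $x$ in position $i$.

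Let $M(1,1)$ be the set of all matrices
$$\begin{bmatrix} t(\mathbf b,\mathbf c)&t(\mathbf b,\mathbf c')\\ t(\mathbf b',\mathbf c)&t(\mathbf b',\mathbf c')\end{bmatrix}$$
where $t$ is a term operation of $\mathbf A$. Allowing polynomials in place of terms gives the same set. The algebra is **abelian** if, whenever the top entries of such a matrix are equal, the bottom entries are equal too. This implication is the **term condition**.

**Definition 2.1** An algebra $\mathbf M$ is **linear** if $M$ carries an abelian group structure for which every basic operation has the form
$$r_1(x_1)+\dots+r_n(x_n)+c,$$
with $r_i$ group endomorphisms and $c\in M$. An algebra is **quasi-affine** if it embeds in a linear algebra. It **divides a finite module** if it is a homomorphic image of a subalgebra of a finite linear algebra.

The operations of a linear algebra are polynomials of $M$ as a module over its endomorphism ring. In particular, quasi-affine algebras are abelian.

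Let $L$ be the free $\mathbb Z/m!\mathbb Z$-module with basis $A$, factored by the span of all elements
$$a-b-c+d,\qquad \begin{bmatrix}a&b\\c&d\end{bmatrix}\in M(1,1).$$
Let $\iota:A\to L$ be the natural map. This is a finite version of the algebra $\mathbf A^*/[1^*,1^*]$ of [7]. The map $\iota$ need not be injective, even if $\mathbf A$ is abelian.

**Definition 2.2** Let $Y$ be a set with at most $m$ elements. A map $\sigma:A\to\mathrm{Sym}(Y)$ is **additive** if its values commute with each other and $\sigma(a)\sigma(d)=\sigma(b)\sigma(c)$ for every $\begin{bmatrix}a&b\\c&d\end{bmatrix}\in M(1,1)$.

**LEMMA 2.3**

(1) *$L$ can be made into a linear algebra $\mathbf L$ so that $\iota:\mathbf A\to\mathbf L$ is a homomorphism.*

(2) *For every additive $\sigma:A\to\mathrm{Sym}(Y)$ there is a group homomorphism $\hat\sigma:L\to\mathrm{Sym}(Y)$ with $\hat\sigma\iota=\sigma$.*

**Proof:** Let $f$ be an $n$-ary basic operation. Each $f_i$ maps $M(1,1)$ into itself, so it induces an endomorphism $r_i$ of $L$ with $r_i\iota=\iota f_i$. For each $i$ the matrix
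$$\begin{bmatrix}f(\mathbf o)&f_i(a_i)\\ f(a_1,\dots,a_{i-1},o,\mathbf o)&f(a_1,\dots,a_{i-1},a_i,\mathbf o)\end{bmatrix}$$
lies in $M(1,1)$. Adding the corresponding relations gives
$$\iota f(a_1,\dots,a_n)=\sum_i r_i(\iota a_i)-(n-1)\,\iota f(\mathbf o),$$
which proves (1). For (2), the values of $\sigma$ generate an abelian group of exponent dividing $m!$, and they satisfy the defining relations of $L$. $\square$

Let $\mathbf T$ be the absolutely free algebra generated by the set $A$, and let $\mathrm{val}:\mathbf T\to\mathbf A$ be evaluation. We regard the elements of $T$ as trees.

**Definition 2.4** A map $\Phi$ on $T$ **determines** a map $F$ on $T$ if $\Phi(s)=\Phi(t)$ implies $F(s)=F(t)$. We call $F$ **linearly determined** if it is determined by a homomorphism from $\mathbf T$ to a finite linear algebra.

If a homomorphism $\Phi$ determines $\mathrm{val}$, then $\mathbf A$ is a homomorphic image of $\Phi(\mathbf T)$. Thus our goal is to show that $\mathrm{val}$ is linearly determined. The familiar way to represent a tree linearly is to record the path to each node as a monomial in a free ring (compare [11]). We must manage with a bounded amount of this information.

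## 3 A Sufficient Condition For Additivity

In this section we show that repeated inputs act through additive maps. An input can be repeated by iterating a term, or by occurring many times in one operation of large arity. We begin with iteration.

For a term $p(x,\mathbf z)$ and a tuple $\mathbf a$, write $p_{\mathbf a}$ for the map $x\mapsto p(x,\mathbf a)$. As in tame congruence theory, the maps obtained from one term are called **twins**.

**Definition 3.1** Let $N\geq1$. An algebra satisfies $E_N$ if the following hold for every term $p(x,\mathbf z)$, every composite $P=p_{\mathbf a_1}\cdots p_{\mathbf a_N}$, and all tuples $\mathbf u,\mathbf v,\mathbf w$.

(E1) $P\,p_{\mathbf w}^{\,N}=P$.

(E2) $P\,p_{\mathbf u}\,p_{\mathbf w}^{\,N-1}p_{\mathbf v}=P\,p_{\mathbf u'}\,p_{\mathbf w}^{\,N-1}p_{\mathbf v'}$ whenever $\mathbf u',\mathbf v'$ arise from $\mathbf u,\mathbf v$ by exchanging $u_j$ with $v_j$ for all $j$ in some set of indices.

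Note that $E_N$ is a set of identities. The two-element semilattice fails (E1) for $p=x\wedge z$ and every $N$.

**LEMMA 3.2** *If $\mathbf A$ is abelian, then it satisfies $E_N$ for $N=m!$.*

**Proof:** Fix $p$. By the term condition, all composites $p_{\mathbf a_1}\cdots p_{\mathbf a_k}$ of a given length $k$ have the same kernel $\kappa_k$. Since $\kappa_k=\ker p_{\mathbf o}^k$, we have $\kappa_N=\kappa_{N+1}$. Call this relation $\kappa$. The map $p_{\mathbf o}^Np_{\mathbf a}$ has kernel $\kappa$, so $x\mathrel\kappa y$ if and only if $p_{\mathbf a}(x)\mathrel\kappa p_{\mathbf a}(y)$. Hence $p_{\mathbf a}$ induces a permutation $\pi_{\mathbf a}$ of $A/\kappa$, and $\pi_{\mathbf a}^N$ is the identity. As $\ker P=\kappa$, this proves (E1).

For (E2), fix $P$ and $x$ and consider the polynomial
$$G(\mathbf u,\mathbf w,\mathbf v)=P\,p_{\mathbf u}\,p_{\mathbf w}^{\,N-1}p_{\mathbf v}(x).$$
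Its value depends only on $\pi_{\mathbf u}\pi_{\mathbf w}^{-1}\pi_{\mathbf v}(x/\kappa)$, so $G(\mathbf u,\mathbf u,\mathbf v)=G(\mathbf v,\mathbf u,\mathbf u)$. The term condition lets us change the middle argument, which gives $G(\mathbf u,\mathbf w,\mathbf v)=G(\mathbf v,\mathbf w,\mathbf u)$.

Now write $\mathbf u=(\mathbf b,\mathbf c)$ and $\mathbf v=(\mathbf b',\mathbf c')$, where $\mathbf b$ and $\mathbf b'$ are the parts to be exchanged. We have just shown that
$$G((\mathbf b,\mathbf c),\mathbf w,(\mathbf b',\mathbf c))=G((\mathbf b',\mathbf c),\mathbf w,(\mathbf b,\mathbf c)).$$
Changing the last $\mathbf c$ to $\mathbf c'$ on both sides gives (E2). $\square$

**LEMMA 3.3** *Assume that $\mathbf A$ satisfies $E_N$. Let $p(x,z_1,\dots,z_k)$ be a term and $\kappa$ an equivalence relation on $A$ such that*
$$x\mathrel\kappa y\iff p_{\mathbf a}(x)\mathrel\kappa p_{\mathbf a}(y)\ \text{ for all }\mathbf a .$$
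*Then each $p_{\mathbf a}$ induces a permutation $\pi_{\mathbf a}$ of $A/\kappa$. Put $\sigma_j(a)=\pi_{(o,\dots,a,\dots,o)}\pi_{\mathbf o}^{-1}$, with $a$ in position $j$. The following hold.*

(1) *All the permutations $\sigma_j(a)$ commute with each other.*

(2) *$\pi_{\mathbf a}=\sigma_1(a_1)\cdots\sigma_k(a_k)\,\pi_{\mathbf o}$.*

(3) *Each $\sigma_j$ is additive.*

**Proof:** Each $p_{\mathbf a}$ induces a self-map $\pi_{\mathbf a}$ of $A/\kappa$. Applying the hypothesis $N$ times shows that $x\mathrel\kappa y$ holds as soon as $P(x)\mathrel\kappa P(y)$ for all composites $P$ of length $N$. Therefore (E1) shows that $\pi_{\mathbf w}^N$ is the identity, so $\pi_{\mathbf w}$ is a permutation. In the same way (E2) gives
$$\pi_{\mathbf u}\pi_{\mathbf w}^{-1}\pi_{\mathbf v}=\pi_{\mathbf u'}\pi_{\mathbf w}^{-1}\pi_{\mathbf v'}.\tag{3.1}$$

Put $S(\mathbf a)=\pi_{\mathbf a}\pi_{\mathbf o}^{-1}$. Taking $\mathbf w=\mathbf o$ in (3.1) yields $S(\mathbf u)S(\mathbf v)=S(\mathbf u')S(\mathbf v')$. Exchanging all coordinates proves (1). Taking $\mathbf v=\mathbf o$ and splitting off one coordinate at a time proves (2).

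For (3), let $t(\mathbf y,\mathbf y')$ be a term in new variables and substitute it for $z_j$ in $p$. The twins of the resulting term are among the maps $p_{\mathbf a}$, so they induce permutations of $A/\kappa$. Hence the new term satisfies the hypothesis of the lemma, and (3.1) holds for it. Set the other $z_i$ equal to $o$ and exchange the values of $\mathbf y$. For any value $e$ of $t$ we obtain
$$\sigma_j(t(\mathbf b,\mathbf c))\,\sigma_j(e)^{-1}\sigma_j(t(\mathbf b',\mathbf c'))=\sigma_j(t(\mathbf b',\mathbf c))\,\sigma_j(e)^{-1}\sigma_j(t(\mathbf b,\mathbf c')).$$
By (1) the middle factors cancel. $\square$

The next lemma is needed only when the arities of the basic operations are unbounded. It is in the spirit of the analysis of operations satisfying the term condition by Berman and McKenzie [1]. What matters for us is that the sums are taken in $L$.

**LEMMA 3.4** *Assume that $\mathbf A$ is abelian and let $F$ be an $n$-ary polynomial of $\mathbf A$. Then $\{1,\dots,n\}$ has a partition into at most $m^{m+1}$ blocks such that each block $I$ with $|I|>1$ has the following property: if $\mathbf a$ and $\mathbf b$ agree outside $I$ and $\sum_{i\in I}\iota a_i=\sum_{i\in I}\iota b_i$, then $F(\mathbf a)=F(\mathbf b)$.*

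**Proof:** Group the indices $i$ according to the function $F_i$, and split every group of size at most $m$ into singletons. This gives at most $m^{m+1}$ blocks. Let $I$ be a block of size $s>m$. By the term condition it suffices to prove the claim when the variables outside $I$ equal $o$. So we may assume that $F$ is $s$-ary and $F_1=\dots=F_s$.

The equation $F_i(a)=F_j(a)$ and the term condition show that, in any tuple, an entry can be exchanged with an entry $o$ without changing the value of $F$. Since $s\ge3$, three such moves transpose any two entries, provided that some third entry is $o$. The term condition removes this proviso. Thus $F$ is symmetric.

The sets $U_k=\{F(\mathbf x,\mathbf o):\mathbf x\in A^k\}$ increase with $k$, so $U_k=U_{k+1}$ for some $k\le m-1\le s-2$. Call this set $U$. For $a\in A$ define
$$\sigma(a):F(\mathbf x,o,\mathbf o)\longmapsto F(\mathbf x,a,\mathbf o)\qquad(\mathbf x\in A^k).$$
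By the term condition this is a well defined injection of $U$ into $U_{k+1}=U$, hence a permutation. Symmetry and the term condition give, more generally,
$$F(\mathbf y,o)\in U\ \Longrightarrow\ F(\mathbf y,a)=\sigma(a)\bigl(F(\mathbf y,o)\bigr)\qquad(\mathbf y\in A^{s-1}).\tag{3.2}$$

In particular $\sigma(a)\sigma(b)$ sends $F(\mathbf x,\mathbf o)$ to $F(\mathbf x,a,b,\mathbf o)$ for $\mathbf x\in A^k$. So the values of $\sigma$ commute. For any term $t$ the equation
$$F(\mathbf x,t(\mathbf b,\mathbf c),t(\mathbf b',\mathbf c'),\mathbf o)=F(\mathbf x,t(\mathbf b',\mathbf c),t(\mathbf b,\mathbf c'),\mathbf o)$$
holds by symmetry when $\mathbf c'=\mathbf c$, and therefore holds for all $\mathbf c'$. Hence $\sigma$ is additive. Repeated use of (3.2) now gives
$$F(a_1,\dots,a_s)=\hat\sigma\Bigl(\sum_i\iota a_i\Bigr)\bigl(F(\mathbf o)\bigr),$$
and the lemma follows. $\square$

## 4 Constructing A Finite Cover

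In this section we assemble the additive maps into a single module. Through Theorem 4.3 we assume that $\mathbf A$ satisfies $E_N$ for some $N$, and that either $\mathbf A$ is abelian or its basic operations have arity at most some integer $r\geq 1$. Put $k=m^{m+1}$ in the first case and $k=r$ in the second.

A **letter** is a pair $(f,i)$, where $f$ is a basic operation symbol and $i$ is one of its argument positions. A word $w=(f^1,i_1)\cdots(f^l,i_l)$ describes a path from the root of a tree. It defines a term $p^w(x,\mathbf z)$, in which $f^2$ is substituted in position $i_1$ of $f^1$, and so on, with $x$ in position $i_l$ of $f^l$. All other positions hold distinct variables, called the **side variables**. For the empty word $p^w=x$.

If $\kappa$ is an equivalence relation on $A$, let
$$\kappa\cdot w=\{(x,y): p^w_{\mathbf a}(x)\mathrel\kappa p^w_{\mathbf a}(y)\text{ for all }\mathbf a\}.$$
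This is an equivalence relation, and $(\kappa\cdot w)\cdot w'=\kappa\cdot ww'$. Write $\lambda\preceq\kappa$ if $\lambda=\kappa\cdot w$ for some $w$. Write $\lambda\prec\kappa$ if moreover $\kappa\not\preceq\lambda$. Then $\prec$ is a strict order on a finite set. We shall use induction along this order, that is, the usual induction over the strong components of a finite automaton.

Fix $\kappa\preceq 0_A$, where $0_A$ is the equality relation, and put $Y=A/\kappa$. Call a word $w$ **returning** if $\kappa\cdot ww'=\kappa$ for some $w'$. Prefixes of returning words are returning. A **state** is a map $A\to Y$ of the form
$$g_w(x)=p^w_{\mathbf o}(x)/\kappa$$
with $w$ returning. There are at most $m^m$ states.

**LEMMA 4.1** *Let $w$ be a returning word.*

(1) *For every $\mathbf a$, the map $x\mapsto p^w_{\mathbf a}(x)/\kappa$ is onto $Y$ and has kernel $\kappa\cdot w$. In particular $\ker g_w=\kappa\cdot w$.*

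(2) *There are additive maps $\sigma_z:A\to\mathrm{Sym}(Y)$, one for each side variable $z$ of $p^w$, such that all their values commute and*
$$p^w_{\mathbf a}(x)/\kappa=\Bigl(\prod_z\sigma_z(a_z)\Bigr)\bigl(g_w(x)\bigr).$$

(3) *Suppose that $w=w_1(f,i)w_2$ and that $z$ occupies position $j$ of the displayed occurrence of $f$. Then $\sigma_z$ depends only on $g_{w_1}$, $f$, $i$ and $j$.*

**Proof:** Choose $w'$ with $\kappa\cdot ww'=\kappa$ and put $\lambda=\kappa\cdot w$. Then $\lambda\cdot w'w=\lambda$. The map $p^w_{\mathbf a}$ induces a map $A/\lambda\to A/\kappa$, and $p^{w'}_{\mathbf o}$ induces a map $A/\kappa\to A/\lambda$. By Lemma 3.3, applied to $(p^{ww'},\kappa)$ and to $(p^{w'w},\lambda)$, both composites of these maps are bijections. So both maps are bijections, which proves (1).

Now apply Lemma 3.3 to $p^{ww'}$ and set the side variables belonging to $w'$ equal to $o$. This gives (2) for all $x$ in the range of $p^{w'}_{\mathbf o}$. That range meets every $\lambda$-class, and both sides of the formula depend only on $x/\lambda$. Hence (2) holds for all $x$.

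For (3), put $g=g_{w_1}$. Let $f[y,a]$ be the value of $f$ with $y$ in position $i$, $a$ in position $j$ and $o$ elsewhere. By (1) for the word $w_1(f,i)$, the maps $y\mapsto g(f[y,o])$ and $y\mapsto g(f[y,a])$ are onto $Y$ and have the same kernel. So there is a unique permutation $\tau(a)$ of $Y$ such that
$$\tau(a)\bigl(g(f[y,o])\bigr)=g(f[y,a])\quad\text{for all }y .$$
Substitute $y=p^{w_2}_{\mathbf o}(x)$ and compare with (2). This gives $\tau(a)g_w=\sigma_z(a)g_w$. Since $g_w$ is onto, $\sigma_z=\tau$. $\square$

We write $\sigma_{g,f,i,j}$ for the map in (3), where $g=g_{w_1}$.

Let $g=g_w$ be a state and $f$ a basic operation symbol. By Lemma 4.1 (1), the word $w(f,i)$ is returning exactly when $\kappa\preceq(\ker g)\cdot(f,i)$. This condition depends only on $g$, $f$ and $i$. If it holds for some $i$, let $i(g,f)$ be the least such $i$. For this $i$ the map $gf_i$ is again a state. If it holds for no $i$, we say that $(g,f)$ is **terminal**. In that case $(\ker g)\cdot(f,i)\prec\kappa$ for every $i$. Pairs with $f$ nullary are terminal.

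For an equivalence relation $\lambda$ on $A$ put $\mathrm{val}_\lambda(t)=\mathrm{val}(t)/\lambda$.

**LEMMA 4.2** *If $\mathrm{val}_\lambda$ is linearly determined for every $\lambda\prec\kappa$, then so is $\mathrm{val}_\kappa$.*

**Proof:** Take the product of $\iota\circ\mathrm{val}:\mathbf T\to\mathbf L$ with homomorphisms witnessing the hypothesis. This is a homomorphism $\Psi:\mathbf T\to\mathbf M$ to a finite linear algebra. It has $\iota\circ\mathrm{val}$ as a coordinate, and it determines $\mathrm{val}_\lambda$ for all $\lambda\prec\kappa$.

We first treat a terminal pair $(g,f)$ with $f$ of arity $n$. We claim that there are disjoint, possibly empty, sets $I_1,\dots,I_k\subseteq\{1,\dots,n\}$ and a function $H_{g,f}:M^k\to Y$ such that
$$g\bigl(\mathrm{val}\,f(t_1,\dots,t_n)\bigr)=H_{g,f}\Bigl(\sum_{i\in I_1}\Psi(t_i),\ \dots,\ \sum_{i\in I_k}\Psi(t_i)\Bigr)\tag{4.1}$$
for all $t_1,\dots,t_n\in T$.

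Since $(\ker g)\cdot(f,i)\prec\kappa$, the left side is unchanged when $t_i$ is replaced by a tree with the same image under $\Psi$. If $n\le k$, we may therefore use singletons.

Otherwise $\mathbf A$ is abelian. We have $\ker g=0_A\cdot v$ for some word $v$. Twins in an abelian algebra have equal kernels, so $\ker g$ is the kernel of the unary polynomial $h=p^v_{\mathbf o}$. Take the partition supplied by Lemma 3.4 for the polynomial $h\circ f$. If the trees in one block are changed without changing the sum of their images under $\Psi$, then the left side of (4.1) is unchanged. For singletons we have just seen this. For the other blocks it follows from Lemma 3.4, because $\iota\circ\mathrm{val}$ is a coordinate of $\Psi$. Changing one block at a time proves the claim.

There are only finitely many functions $H:M^k\to Y$. Choose a finite abelian group $K$ with distinct elements $[H]$ naming them. Let $\mathcal S$ be the finite set of additive maps $A\to\mathrm{Sym}(Y)$, and for $\sigma\in\mathcal S$ let $e_\sigma:L\to L^{\mathcal S}$ be the inclusion of coordinate $\sigma$. By recursion on trees we define, for all states $g$ simultaneously, maps
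$$X_g:T\to L^{\mathcal S},\qquad Z_g:T\to K\times M^k .$$

(I) If $t$ is a generator $a\in A$, then $X_g(t)=0$ and $Z_g(t)=([H],0,\dots,0)$, where $H$ is constant with value $g(a)$.

(II) If $t=f(t_1,\dots,t_n)$ and $(g,f)$ is terminal, then $X_g(t)=0$ and
$$Z_g(t)=\Bigl([H_{g,f}],\ \sum_{i\in I_1}\Psi(t_i),\ \dots,\ \sum_{i\in I_k}\Psi(t_i)\Bigr),$$
with the sets $I_1,\dots,I_k$ chosen for $(g,f)$ in (4.1).

(III) If $t=f(t_1,\dots,t_n)$ and $i=i(g,f)$ is defined, then
$$X_g(t)=X_{gf_i}(t_i)+\sum_{j\ne i}e_{\sigma_{g,f,i,j}}\bigl(\iota\,\mathrm{val}(t_j)\bigr),\qquad Z_g(t)=Z_{gf_i}(t_i).$$

Let $\Phi(t)$ be the tuple consisting of $\Psi(t)$ and all $X_g(t)$ and $Z_g(t)$. It lies in a fixed finite abelian group. For a given $f$, the choice between (II) and (III) depends only on $g$. So every coordinate of $\Phi(f(t_1,\dots,t_n))$ is a constant plus a sum of images of $\Phi(t_1),\dots,\Phi(t_n)$ under fixed group homomorphisms. These formulas define a linear algebra on the group, and $\Phi$ is a homomorphism into it.

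It remains to recover $\mathrm{val}_\kappa(t)$ from $\Phi(t)$. Let $g_0:A\to Y$ be the natural map, which is the state of the empty word. Start at the root of $t$ in state $g_0$. Whenever (III) applies, move to the subtree $t_i$ and the state $gf_i$. This walk traces a returning word $w$ and stops at a subtree $t'$ in the state $g_w$.

By (III) we have $Z_{g_0}(t)=Z_{g_w}(t')$. Write this element as $([H],\mathbf y)$. Then (I), or (II) together with (4.1), gives $H(\mathbf y)=g_w(\mathrm{val}\,t')$.

For each side variable $z$ of $p^w$, let $a_z$ be the value of the corresponding subtree of $t$. By (III) and Lemma 4.1 (3), coordinate $\sigma$ of $X_{g_0}(t)$ is
$$\xi_\sigma=\sum_{z:\ \sigma_z=\sigma}\iota a_z .$$
Hence Lemma 4.1 (2) yields
$$\mathrm{val}_\kappa(t)=\Bigl(\prod_{\sigma\in\mathcal S}\hat\sigma(\xi_\sigma)\Bigr)\bigl(H(\mathbf y)\bigr).$$
The product may be taken in any fixed order, since the factors with $\sigma$ among the $\sigma_z$ commute and all other factors are trivial. The right side depends only on $\Phi(t)$. $\square$

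**THEOREM 4.3** *Let $\mathbf A$ be a finite algebra satisfying $E_N$ for some $N$. If $\mathbf A$ is abelian, or if its basic operations have arity at most $r$, then $\mathbf A$ divides a finite module. The size of the module is bounded by a computable function of $|A|$ in the first case, and of $|A|$ and $r$ in the second.*

**Proof:** By Lemma 4.2 and induction along $\prec$, the map $\mathrm{val}_\kappa$ is linearly determined for every $\kappa\preceq0_A$. The case $\kappa=0_A$ shows that $\mathbf A$ divides a finite module.

The induction has at most $m^m$ steps, and $|L|\le(m!)^m$. In each step $K$ may be taken cyclic of order $|Y|^{|M|^k}$. So the size of the new group is bounded computably in terms of $m$, $k$ and the sizes of the earlier groups. $\square$

Our main result now follows from Lemma 3.2 and Theorem 4.3. (One-element algebras are themselves linear.)

**COROLLARY 4.4** *Every finite abelian algebra $\mathbf A$, of any signature, divides a finite module. In particular it is a homomorphic image of a finite quasi-affine algebra, whose size is bounded by a computable function of $|A|$.*

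Homomorphic images of abelian algebras need not be abelian, so the term condition does not characterize the divisors of finite modules. For bounded arity the identities $E_N$ do.

**COROLLARY 4.5** *For a finite algebra $\mathbf A$ the following conditions are equivalent.*

(1) *$\mathbf A$ divides a finite module.*

(2) *$\mathbf A$ is a homomorphic image of a finite abelian algebra.*

(3) *$\mathbf A$ belongs to a variety generated by a finite abelian algebra.*

*If the basic operations have bounded arity, then these are also equivalent to*

(4) *$\mathbf A$ satisfies $E_N$ for some $N$.*

**Proof:** The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are clear. A finite member of the variety generated by a finite algebra $\mathbf B$ is a homomorphic image of a subalgebra of a finite power of $\mathbf B$. Such a subalgebra is abelian if $\mathbf B$ is, so (3) $\Rightarrow$ (2). Corollary 4.4 gives (2) $\Rightarrow$ (1). Finally, Lemma 3.2 gives (3) $\Rightarrow$ (4), and Theorem 4.3 gives (4) $\Rightarrow$ (1) for bounded arity. $\square$

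**COROLLARY 4.6** *It is decidable whether a finite algebra of finite signature divides a finite module.*

**Proof:** If it does, then it satisfies some $E_N$. The bound in Theorem 4.3 does not depend on $N$, so only finitely many linear algebras have to be examined. $\square$

Kearnes and Willard [9] proved that a locally finite variety all of whose members are abelian is generated by a finite algebra. This leads to a representation of the infinite members as well.

**COROLLARY 4.7** *For every locally finite abelian variety $\mathcal V$ there is a finite ring $\mathbf R$ such that each member of $\mathcal V$ is a homomorphic image of a subalgebra of a polynomial reduct of an $\mathbf R$-module.*

**Proof:** By [9] and Corollary 4.4 we have $\mathcal V\subseteq\mathsf{HSP}(\mathbf M)$ for a finite linear algebra $\mathbf M$. Take for $\mathbf R$ the endomorphism ring of the group $M$. $\square$

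The arity restriction in Corollary 4.5 (4) cannot be omitted.

**Example 4.8** Let $A=\{0,1,0',1',\infty\}$. For each Boolean function $\varphi$ of positive arity, take an operation which sends a tuple $\mathbf a$ from $\{0,1\}$ to $\varphi(\mathbf a)'$ and sends all other tuples to $\infty$. Unless $p$ is the variable $x$, every composite $p_{\mathbf a}p_{\mathbf b}$ is constant. Hence $E_2$ holds. This algebra has at least $2^{2^n}$ term operations of arity $n$, whereas a divisor of a finite linear algebra $\mathbf M$ has at most $|M|\cdot|\mathrm{End}(M,+)|^n$.

## 5 Related Remarks

Finite modules are finitely based, so one may ask how much of this property survives in their divisors. A finite algebra of finite signature is **inherently nonfinitely based** if it belongs to no finitely based, locally finite variety. Kearnes and Willard proved in [8] that such an algebra cannot generate an abelian variety, although it can generate a strongly solvable one. In [9] they found a finite abelian algebra which is not finitely based. These results leave open whether a finite abelian algebra can be inherently nonfinitely based.

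The property passes from an algebra to any finite algebra which it divides. So by Corollary 4.4, if there is an abelian example then there is a quasi-affine one. We now give one.

Let $B$ be the set of the six vectors $x\in\mathbb F_2^3$ with $x_1x_3=0$, and let $\mathbf B$ have the operations
$$x\cdot y=(x_1,\ x_2+y_1,\ x_3),\qquad u(x)=(0,0,x_2).$$

**THEOREM 5.1** *The algebra $\mathbf B$ is quasi-affine, hence abelian, and is inherently nonfinitely based.*

**Proof:** Put $\varepsilon(x)=(0,x_1,0)$ and $\delta(x)=(0,0,x_2)$. Then $x\cdot y=x+\varepsilon y$ and $u(x)=\delta x$, so $\mathbf B$ is quasi-affine. We have $\varepsilon^2=\delta^2=\varepsilon\delta=0$, while $1,\varepsilon,\delta,\delta\varepsilon$ are linearly independent. Every term $t$ therefore has a unique expression
$$\alpha_t+\varepsilon\beta_t+\delta\gamma_t+\delta\varepsilon\eta_t,$$
where $\alpha_t,\beta_t,\gamma_t,\eta_t$ are $\mathbb F_2$-linear combinations of variables. These quadruples are computed by the rules
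$$x\mapsto(x,0,0,0),\qquad s\cdot t\mapsto(\alpha_s,\ \beta_s+\alpha_t,\ \gamma_s,\ \eta_s),\qquad u(t)\mapsto(0,0,\alpha_t,\beta_t).$$
Since $B$ contains $0$ and spans $\mathbb F_2^3$, the two sides of any identity of $\mathbf B$ have the same quadruple.

We use the standard criterion for being inherently nonfinitely based. It suffices to construct, for every $n\geq 1$, an infinite finitely generated algebra $\mathbf C_n$ satisfying all identities of $\mathbf B$ in fewer than $n$ variables. Indeed, a finitely based variety containing $\mathbf B$ then contains $\mathbf C_n$ for large $n$.

Let $C_n=(\mathbb N\times\mathbb F_2^n)\cup\{\ell_1,\dots,\ell_n\}$. Let $\mathbb F_2^n$ act on $C_n$ by $(k,s)+s'=(k,s+s')$ and $\ell_i+s'=\ell_i$. Define $v:C_n\to\mathbb F_2^n$ by sending $\ell_i$ to the $i$-th standard basis vector and all other elements to $0$. With $\mathbf 1=(1,\dots,1)$, put
$$x\cdot y=x+v(y),\qquad u(x)=\begin{cases}(k+1,0)&\text{if }x=(k,\mathbf 1),\\ (0,0)&\text{otherwise.}\end{cases}$$
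This infinite algebra is generated by $\ell_1,\dots,\ell_n$. For $u(\ell_1)=(0,0)$, multiplication by the $\ell_i$ leads from $(k,0)$ to every $(k,s)$, and $u$ leads from $(k,\mathbf 1)$ to $(k+1,0)$.

Assign values in $C_n$ to fewer than $n$ variables, and extend $v$ linearly to combinations of these variables. The resulting vectors lie in the span of fewer than $n$ standard basis vectors, so none of them is $\mathbf 1$. We claim that every term $t$ in these variables falls under one of the following cases.

(i) $\alpha_t$ is a variable $x$, $\gamma_t=0$, and the value of $t$ is $x+v(\beta_t)$.

(ii) $\alpha_t=0$, $\gamma_t$ is a variable $x$, and the value of $t$ is $u(x+v(\eta_t))+v(\beta_t)$.

(iii) $\alpha_t=\gamma_t=0$, and the value of $t$ is $(0,0)+v(\beta_t)$.

Variables fall under (i). In each case $v$ sends the value of $t$ to $v(\alpha_t)$. So if the claim holds for $s$ and $t$, then $s\cdot t$ falls under the same case as $s$. If $t$ falls under (i), then $u(t)$ falls under (ii). If $t$ falls under (ii) or (iii), then its value has the form $(k,v(\beta_t))$ with $v(\beta_t)\ne\mathbf 1$. Thus $u(t)$ has value $(0,0)$ and falls under (iii). This proves the claim.

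The value of a term is therefore determined by its quadruple, and $\mathbf C_n$ satisfies every identity of $\mathbf B$ in fewer than $n$ variables. $\square$
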